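\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\title{Tree Matchings from Weighted Forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Roberts found the sharp neighbourhood condition under which one can choose $h$ edges at every left vertex of a bipartite graph so that the chosen edges form trees with at most $hk$ edges each. We give a short proof of his theorem. Hall's Theorem provides a fractional matching supported on a forest, an explicit local rule selects the edges, and one counting inequality, used twice, bounds the components.
\end{abstract}

\section{Introduction}

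Throughout, $G=(U,V,E)$ is a finite bipartite graph with \emph{left} vertices $U$ and \emph{right} vertices $V$, and $\Gamma(S)$ is the set of neighbours of $S$. We say that the \emph{$\alpha$-neighbourhood condition} holds in $G$ when every $S\subset U$ has $|\Gamma(S)|\ge\alpha|S|$. The only result we use without proof is the following.

\begin{thm}[Hall's Theorem \cite{Hall}]
A bipartite graph has a matching covering all of its left vertices exactly when it satisfies the $1$-neighbourhood condition.
\end{thm}

Under the $h$-neighbourhood condition, Hall's Theorem lets us give each left vertex $h$ neighbours of its own. With slightly less expansion some neighbours have to be shared, and the aim is then to confine the sharing to small trees.

\begin{defn}
For positive integers $s\le t$, a set $F\subset E$ is an \emph{$(s,t)$-matching} if $(U,V,F)$ is a forest in which all left vertices have degree $s$ and no component has more than $t$ edges.
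\end{defn}

These objects arose in the work of Bonacina, Galesi, Huynh and Wollan \cite{BGHW} on the space complexity of refuting random $3$-CNFs; see also Bennett, Bonacina, Galesi, Huynh, Molloy and Wollan \cite{BBGHMW}. For left degrees at most $3$, they obtained a $(2,4)$-matching from the $(2-\epsilon)$-neighbourhood condition when $\epsilon<\frac1{23}$, and conjectured that $\epsilon=\frac13$ is enough. Roberts \cite{Roberts} settled the conjecture and extended it to $(h,hk)$-matchings. With no restriction on the degrees, his result reads as follows.

\begin{thm}[Roberts \cite{Roberts}]\label{summary}
For integers $k\ge1$ and $h\ge2$, every bipartite graph satisfying the $\bigl(h-1+\frac1{\lceil k/h\rceil}\bigr)$-neighbourhood condition contains an $(h,hk)$-matching.
\end{thm}

His main theorem, which we reprove here in full, takes the left degrees into account.

\begin{thm}[Roberts \cite{Roberts}]\label{main}
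Given integers $k\ge1$ and $d>h\ge2$, put
\[
\beta=\frac{d-h+1}{k+1+(d-h-1)\lceil k/h\rceil}.
\]
Every bipartite graph with left degrees at most $d$ which satisfies the $(h-1+\beta)$-neighbourhood condition contains an $(h,hk)$-matching.
\end{thm}

As $2\lceil k/h\rceil\le k+1$, we have $\beta\le1/\lceil k/h\rceil$, so Theorem \ref{summary} follows by choosing $d$ large enough. The conjecture is the case $h=k=2$, $d=3$. Roberts also showed that the constant cannot be lowered.

\begin{prop}[Roberts \cite{Roberts}]\label{counter}
Let $k,d,h,\beta$ be as in Theorem \ref{main}. For every $\alpha<h-1+\beta$, some bipartite graph with left degrees at most $d$ satisfies the $\alpha$-neighbourhood condition and has no $(h,hk)$-matching.
\end{prop}

The only earlier proof of Theorem \ref{main} that we know of is the one in \cite{Roberts} (we refer to the arXiv version). It shows, by an uncrossing argument with two auxiliary functions on the edges, that an edge-minimal counterexample is a tree. It then grows a set of left vertices of degree $h$ by an algorithm, and finds a cycle in what remains through an analysis of three cases. We instead convert the neighbourhood condition into edge weights on a rooted forest and read off the $(h,hk)$-matching directly: each left vertex takes its $h$ heaviest edges to children, or all of its edges if it has fewer than $h$ children. No induction or minimal counterexample is needed.

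Several ingredients have earlier sources. Reducing to a tree and finding a branch with at least $\lceil k/h\rceil$ left vertices are both ideas from \cite{Roberts}. That fractional solutions can be taken to have acyclic support is a classical fact about the transportation problem \cite{Dantzig}, and rounding along such a support is familiar from scheduling and fair division \cite{LST,BD}. Our contribution is the selection rule and its analysis.

Section \ref{prelim} contains two lemmas on edge weights, from which Theorem \ref{main} is deduced in Section \ref{secmain}. Section \ref{tight}, which is not needed for the theorem, uses weights to give a short verification of Proposition \ref{counter}.

\section{Preliminary results}\label{prelim}

An \emph{$\alpha$-weighting} of $G$ is a function $x:E\to[0,1]$ such that the edges at each left vertex have total weight exactly $\alpha$ and the edges at each right vertex have total weight at most $1$. The first lemma is standard.

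\begin{lem}\label{forest}
Let $\alpha>0$ be rational. If $G$ satisfies the $\alpha$-neighbourhood condition, then it has an $\alpha$-weighting whose edges of positive weight form a forest.
\end{lem}

\begin{proof}
Write $\alpha=p/q$ with $p,q$ positive integers. Replace each left vertex by $p$ copies and each right vertex by $q$ copies, joining copies of adjacent vertices. A set of left copies whose originals form the set $S$ has at most $p|S|$ members and has $q|\Gamma(S)|\ge p|S|$ neighbours. By Hall's Theorem, some matching covers all the left copies. Giving $uv$ weight $1/q$ for each matching edge between copies of $u$ and $v$ defines an $\alpha$-weighting.

Now take an $\alpha$-weighting with as few positive edges as possible. If these contain a cycle, necessarily even, let $\epsilon$ be the least weight on it. Alternately subtract and add $\epsilon$ around the cycle, starting at an edge of weight $\epsilon$. The total at each vertex is unchanged and there are fewer positive edges, a contradiction.
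\end{proof}

Given a weighting and a subtree $T$ of $G$, let $L(T)$ be the total weight of the edges that are not in $T$ but meet a left vertex of $T$. Define $R(T)$ in the same way using the right vertices of $T$.

\begin{lem}\label{count}
Fix an $(h-1+\beta)$-weighting of $G$, and let $T$ be a subtree with $n$ left vertices, each of degree $h$ in $T$. Then
\[
\beta n+R(T)\le 1+L(T).
\]
\end{lem}

\begin{proof}
The tree $T$ has $hn$ edges, and hence $(h-1)n+1$ right vertices. Summing over left vertices, its edges have total weight $(h-1+\beta)n-L(T)$. Summing over right vertices, they have total weight at most $(h-1)n+1-R(T)$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{secmain}

We first select the edges, and then apply Lemma \ref{count} to a branch of a component and to the component itself.

\begin{proof}[Proof of Theorem \ref{main}]
Put $r=d-h\ge1$ and $c=\lceil k/h\rceil$. The definition of $\beta$ rearranges to
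\begin{equation}\label{identity}
\beta(k+1)=2+(r-1)(1-\beta c).
\end{equation}
Take an $(h-1+\beta)$-weighting $x$ from Lemma \ref{forest} and delete the edges of weight zero, so that $G$ is now a forest with positive weights. Every left vertex still has degree at least $h$, since its total weight exceeds $h-1$. Root each nontrivial component at a left vertex. An edge from a left vertex to its parent then has weight less than $1$, because the parent is a right vertex and so has an edge of positive weight to a parent of its own.

Each left vertex now lists its edges, starting with the edges to its children from heaviest to lightest (ties broken arbitrarily), and ending with the edge to its parent if it has one. It \emph{keeps} the first $h$ edges and \emph{drops} the rest. The kept edges form a forest with all left degrees equal to $h$, so it suffices to show that no component of this forest has more than $k$ left vertices.

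Suppose that a component $T$ has $n\ge k+1$ left vertices, and let $u$ be one nearest to the root. A subtree of a rooted tree contains the parent edge of each of its vertices except the top one. Hence every left vertex of $T$ other than $u$ keeps the last edge on its list, and so drops nothing.

One of the $h$ components of $T-u$, say $B$, has at least $\lceil (n-1)/h\rceil\ge c$ left vertices. Let $v$ be the neighbour of $u$ in $B$. Then $L(B)=0$ and $R(B)\ge x(uv)$, so Lemma \ref{count} gives
\begin{equation}\label{light}
0<x(uv)\le1-\beta c.
\end{equation}

Next, $L(T)$ is the total weight of the edges dropped by $u$, and there are at most $r$ of these. A dropped edge to a child comes after $uv$ on the list, so by \eqref{light} it has weight at most $1-\beta c$. Thus every dropped edge has weight less than $1$, and all but at most one have weight at most $1-\beta c$. As $1-\beta c>0$, it follows that $L(T)<1+(r-1)(1-\beta c)$. Lemma \ref{count} and \eqref{identity} now give
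\[
\beta n\le1+L(T)<2+(r-1)(1-\beta c)=\beta(k+1),
\]
contradicting $n\ge k+1$.
\end{proof}

\section{Optimality}\label{tight}

The examples in \cite{Roberts}, which develop those of \cite{BGHW}, alternate left vertices of degrees $d$ and $h+1$ around a cycle. We use essentially the same pieces along a path. A \emph{pendant} at a right vertex $v$ is a new left vertex joined to $v$ and to $h-1$ new leaves.

\begin{proof}[Proof of Proposition \ref{counter}]
Keep $r$ and $c$ as above and put $\gamma=\beta c\le1$. To build the tree $G_n$, begin with a path
\[
v_1\,u_1\,v_1'\,u_1'\,v_2\,u_2\,v_2'\,u_2'\cdots v_n\,u_n\,v_n',
\]
in which the $u_i$ and $u_i'$ are left vertices, and put $c$ pendants at each of $v_1$ and $v_n'$. Then add new right vertices, called \emph{side vertices}, as follows.
\begin{itemize}
\item Join each $u_i$ to $d-2$ side vertices. Of these, $r-1$ carry $c$ pendants each, and the other $h-1$ carry $k-c$ pendants in total and at most $c$ each. This is possible as $c\le k\le hc$.
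\item Join each $u_i'$ to $h-1$ side vertices carrying $c-1$ pendants in total.
\end{itemize}
All left degrees are at most $d$.

Give each pendant weight $1$ on the edges to its $h-1$ leaves and weight $\beta$ on its remaining edge. Give the edge from the path to a side vertex with $j$ pendants weight $1-\beta j$. On the path, set
\begin{align*}
x(v_iu_i)&=1-\gamma(n+1-i)/n, & x(u_iv_i')&=1-\gamma i/n,\\
x(v_i'u_i')&=\gamma i/n, & x(u_i'v_{i+1})&=\gamma(n-i)/n.
\end{align*}
These weights are nonnegative and sum to $1$ at every right vertex. They sum to $h-1+\beta$ at each pendant and each $u_i'$, while at $u_i$ they sum to
\[
d-2-\beta\bigl(k-c+(r-1)c\bigr)+2-\gamma-\gamma/n=h-1+\beta-\gamma/n.
\]
Adding up the weights at any $S\subset U$ gives $|\Gamma(S)|\ge(h-1+\beta-\gamma/n)|S|$. So $G_n$ satisfies the $\alpha$-neighbourhood condition once $n$ is large.

Suppose that $G_n$ has an $(h,hk)$-matching $F$, and let $H=(U,V,F)$. For an edge $uv$ of $G_n$, define the \emph{load} of $v$ at $u$ to be the number of left vertices in the component of $H-u$ containing $v$. The loads at $u$ of its $h$ neighbours in $H$ sum to at most $k-1$. Pendants use all of their edges, so the load of a side vertex at its neighbour on the path is its number of pendants. Likewise $v_1$ has load $c$ at $u_1$.

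Assume that $v_i$ has load at least $c$ at $u_i$. Among the neighbours of $u_i$ other than $v_i'$, any $h-1$ have total load at least $k-c$ and any $h$ have total load at least $k$. Hence $u_iv_i'\in F$, and $u_i$ together with its other branches in $H$ contributes at least $k-c+1$ left vertices to the component of $v_i'$. If $i=n$, the $c$ pendants at $v_n'$ bring this to at least $k+1$, a contradiction.

If $i<n$, then $v_i'$ has load at least $k-c+1\ge c$ at $u_i'$. The $h$ neighbours of $u_i'$ other than $v_{i+1}$ therefore have total load at least $k$, which forces $u_i'v_{i+1}\in F$. Any $h-1$ of them include $v_i'$ or all the side vertices of $u_i'$, and so have total load at least $c-1$. Counting $u_i'$ as well, $v_{i+1}$ has load at least $c$ at $u_{i+1}$. Repeating the argument, we reach the contradiction at $i=n$.
\end{proof}

\end{document}
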